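\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\msp}{(\Omega,\Sigma,\mu)}
\newcommand{\wLp}{L^{p,\infty}}
\newcommand{\wlp}{\ell^{p,\infty}}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\two}{\{-1,1\}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Leung's theorem on weak $L^p$ spaces]
{A short proof of Leung's theorem on\\ purely non-atomic weak $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$. Leung showed that the weak $L^p$ space of a purely
non-atomic measure embeds into an atomic weak $L^p$ space exactly when the
measure is countably generated and $\sigma$-finite, apart from a piece on
which it takes only the values $0$ and $\infty$. We give a short proof. The
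main point is that an operator into an atomic weak $L^p$ space satisfies a
\emph{strong} $L^p$ estimate on all but countably many members of a disjoint
equidistributed family. The central limit theorem does the rest.
\end{abstract}

\maketitle

\section{Introduction}

Leung proved in \cite{L1} that $\wLp[0,1]$, $\wLp[0,\infty)$ and $\wlp$ are
one Banach space up to isomorphism. He studied general atomic weak $L^p$
spaces in \cite{L2}, and in \cite{L3} he determined which non-atomic weak
$L^p$ spaces embed into them. The purpose of this note is to give a simpler
proof of the last result.

We use the terminology of \cite{L3}. Every measure space is assumed to have a
set of finite positive measure. An \emph{atom} is a set of positive measure
that cannot be split into two sets of positive measure, and a space without
atoms is \emph{purely non-atomic}. A space is \emph{purely atomic}
(respectively, \emph{countably generated}) if its $\sigma$-algebra is
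generated by the null sets together with the atoms (respectively, with
countably many sets). Scalars are real, and $1<p<\infty$ throughout. For a
measurable function $h$ on $\msp$, put
\[
 d_h(s)=\mu\{|h|^p>s\},\qquad
 \|h\|^p=\sup_{s>0}s\,d_h(s),\qquad
 \|h\|_p^p=\int_0^\infty d_h(s)\,ds .
\]
Thus $\|\cdot\|_p$ is the norm of $L^p(\mu)$, and $\|\cdot\|$ is the usual
quasi-norm of the \emph{weak $L^p$ space} $\wLp(\mu)=\{h:\|h\|<\infty\}$. An
\emph{embedding} is an isomorphism onto a subspace.

\begin{thm}[Leung \cite{L3}]\label{main}
For a purely non-atomic measure space $\msp$ and $1<p<\infty$, each of these
four conditions implies the others.
\begin{enumerate}
\item There is a purely atomic measure $\mu'$ such that $\wLp(\mu)$ and
$\wLp(\mu')$ are isomorphic.
\item There is a purely atomic measure $\mu'$ such that $\wLp(\mu)$ embeds
into $\wLp(\mu')$.
\item $\Om$ splits into measurable sets $\Om_1$ and $\Om_2$ such that $\mu$
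is countably generated and $\sigma$-finite on $\Om_1$, and takes only the
values $0$ and $\infty$ on measurable subsets of $\Om_2$.
\item $\wLp(\mu)$ and $\wlp$ are isomorphic.
\end{enumerate}
\end{thm}

The implication (3) $\Rightarrow$ (4) follows from the earlier isomorphism
theorem, which we quote, just as \cite{L3} does. The substance of
Theorem~\ref{main} is (2) $\Rightarrow$ (3). We keep Leung's reduction to two
cases, with uncountably many independent sets in the first and uncountably
many disjoint sets in the second. In the second and harder case, he shows
that an operator sends most dyadic indicator functions into the closure of
the finitely supported elements \cite[Corollary 11]{L3}. He then studies that
closure by a Kadec--Pe\l czy\'nski argument when $p\ne2$. When $p=2$, both
cases use the construction of a Haar system with disjoint images, the
unconditionality of that system, and a square function inequality for Banach
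lattices.

Two observations make these steps unnecessary. First, most of the images lie
in $\ell^p$ itself, with a norm estimate (Proposition~\ref{strong}). Second,
the partial sums of independent copies of one bounded function give the
contradiction in both cases (Lemma~\ref{clt}). The position of $p$ relative
to $2$ matters only in the few lines that prove this lemma.

Several ingredients come from earlier work. Lemma~\ref{disj} is a sequential
version of Leung's disjointification result \cite[Proposition 10]{L2}. The
choice of a common level in the proof of Theorem~\ref{indep} is taken from
\cite[Theorem 7]{L3}. The coefficients $j^{-1/p}$ and the pigeonhole argument
of Proposition~\ref{strong} appear, with the weaker conclusion just
described, in \cite[Lemma 9 and Proposition 10]{L3}. That these coefficients
recover the $L^p$ norm is a discrete form of the known fact that the tensor
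multipliers of $\wLp$ are the functions in $L^p$; see \cite{O} and
\cite[Corollary 1.12]{A}. Bounding norms of independent sums from below by
the central limit theorem is a standard device; for such sums in Lorentz
spaces, see \cite{CD}. The classification of non-atomic weak $L^p$ spaces was
continued in \cite{LS}, which we have not been able to consult. Our
comparisons are with \cite{L3}, the only proof of Theorem~\ref{main} known to
us.

We end with some notation and elementary facts. We have $\|h\|\le\|h\|_p$ and
$\|g+h\|\le2(\|g\|+\|h\|)$. Functions are \emph{disjoint} if their pairwise
products vanish almost everywhere. For such functions $h\mapsto d_h$ is
additive, so that
\begin{equation}\label{upper}
 \Bigl\|\sum_{j=1}^nh_j\Bigr\|^p=\sup_{s>0}\,s\sum_{j=1}^nd_{h_j}(s)
 \le\sum_{j=1}^n\|h_j\|^p .
\end{equation}
We write $\wlp(\G,w)$ and $\ell^p(\G,w)$ for the spaces over a set $\G$ whose
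points have masses $w(\g)\in(0,\infty)$. In a purely atomic space, a set of
finite measure is a countable union of atoms up to a null set. Hence every
atomic weak $L^p$ space is isometric to some $\wlp(\G,w)$. Each
$x\in\wlp(\G,w)$ has countable support and satisfies
$|x(\g)|\le w(\g)^{-1/p}\|x\|$. So if $T:\wLp(\mu)\to\wlp(\G,w)$ is a bounded
operator, then each $g\mapsto(Tg)(\g)$ is a bounded functional on $L^p(\mu)$,
and
\begin{equation}\label{null}
 g_j\to0\text{ weakly in }L^p(\mu)\quad\Longrightarrow\quad
 Tg_j\to0\text{ pointwise on }\G .
\end{equation}
An embedding $T$ will always be scaled so that, for some $K<\infty$,
\begin{equation}\label{emb}
 \|g\|\le\|Tg\|\le K\|g\|\qquad(g\in\wLp(\mu)).
\end{equation}

\section{Proof of the Main Theorem}

The two cases mentioned above are the following theorems, which we prove in
Sections \ref{sec:indep} and \ref{sec:disj}. The set $\two^I$ carries the
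product of the uniform probability measures on its factors.

\begin{thm}\label{indep}
No space $\wlp(\G,w)$ contains an isomorphic copy of $\wLp(\two^I)$ with $I$
uncountable.
\end{thm}

\begin{thm}\label{many}
Suppose that a purely non-atomic measure space $\msp$ has uncountably many
sets $\Om_\al$ of measure $1$ whose pairwise intersections are null. Then no
space $\wlp(\G,w)$ contains an isomorphic copy of $\wLp(\mu)$.
\end{thm}

To deduce Theorem~\ref{main} we need three published results. For the first
two, see \cite[\S14]{La}.
\begin{itemize}
\item[(a)] (Carath\'eodory) A purely non-atomic, countably generated,
$\sigma$-finite measure space of total mass $a\in(0,\infty]$ has the same
measure algebra as $[0,a)$.
\item[(b)] (Maharam) If a purely non-atomic finite measure space is not
countably generated, then some subset of positive measure has, after
normalization, the same measure algebra as $\two^I$ for an uncountable $I$.
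\item[(c)] (Leung \cite[Theorem 1]{L1}) Both $\wLp[0,1]$ and
$\wLp[0,\infty)$ are isomorphic to $\wlp$.
\end{itemize}
Up to isometry, $\wLp(\mu)$ depends only on the measure algebra, and is
unchanged when $\mu$ is multiplied by a positive constant.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (4) $\Rightarrow$ (1) $\Rightarrow$ (2). Under (3), every function in
$\wLp(\mu)$ vanishes almost everywhere on $\Om_2$, so (4) follows from (a)
and (c).

Assume (2). Take a maximal family $(\Om_\al)$ of sets of finite positive
measure whose pairwise intersections are null. Suppose it is uncountable.
Then uncountably many of its members have measure at least some $m>0$, and by
non-atomicity we can shrink these to measure exactly $m$. This contradicts
Theorem~\ref{many} for the measure $\mu/m$. So the family is countable, and
its union $\Om_1$ is measurable and $\sigma$-finite. By maximality,
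$\Om_2=\Om\setminus\Om_1$ has no subset of finite positive measure. By (b)
and Theorem~\ref{indep}, each $\Om_\al$ is countably generated, and hence so
is $\Om_1$. This proves (3).
\end{proof}

\section{The space $\wLp(\two^I)$}\label{sec:indep}

We begin with two lemmas, both of which will be used again in the next
section.

\begin{lem}\label{disj}
Let $T:\wLp(\mu)\to\wlp(\G,w)$ be a bounded operator. Let $(g_\al)$ be an
uncountable family in $L^p(\mu)$ that is weakly null along every sequence of
distinct indices. Then there are distinct indices $\al_1,\al_2,\dots$ such
that the functions $Tg_{\al_j}$ are disjoint.
\end{lem}

\begin{proof}
For $\g\in\G$ and $k\in\N$, the set $\{\al:|(Tg_\al)(\g)|>1/k\}$ is finite by
\eqref{null}. So each $\g$ lies in the support of $Tg_\al$ for only countably
many $\al$. Since the supports are countable, each of them meets only
countably many others. We can therefore choose the $\al_j$ one after another.
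\end{proof}

The hypothesis holds for any disjoint family that is bounded in $L^p$, by
H\"older's inequality. It also holds for any uniformly bounded orthogonal
family on a probability space, by Bessel's inequality and the density of
$L^2$ in $L^1$. In particular, it holds for independent copies of a bounded
function of mean zero. (A \emph{copy} of $f$ is a random variable with the
same distribution as $f$.)

\begin{lem}\label{clt}
Given $C<\infty$, there is a bounded function $f$ on $[0,1]$, with mean zero
and $\|f\|=1$, such that the sums $S_n=f_1+\dots+f_n$ of independent copies
of $f$ do not satisfy both of the conditions
\begin{equation}\label{growth}
 \liminf_n n^{-1/p}\|S_n\|_p>0,\qquad
 \limsup_n n^{-1/p}\|S_n\|\le C .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be bounded, with mean zero and $\|f\|=1$. If $p<2$, the first
condition fails because $\|S_n\|_p\le\|S_n\|_2=\sqrt n\,\|f\|_2$. By the
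central limit theorem, the probability that $|S_n|>\sqrt n\,\|f\|_2$ tends to
$0.317\ldots$, so
\[
 \|S_n\|\ge\tfrac14\sqrt n\,\|f\|_2\quad\text{for large }n.
\]
Hence the second condition fails if $p>2$, or if $p=2$ and $\|f\|_2>4C$. For
$p=2$, take $f$ symmetric with $|f|$ distributed as $\min(M,t^{-1/2})$ on
$[0,1]$, where $M\ge1$ is large. Then $\|f\|=1$ and $\|f\|_2^2=1+2\log M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose $T$ satisfies \eqref{emb}, and take $f$ from Lemma~\ref{clt} with
$C=K$. Splitting $I$ into countably infinite sets, we obtain uncountably many
independent copies $f_\al$ of $f$ on $\two^I$. Since $\|Tf_\al\|\ge1$, for
each $\al$ there is a rational $s>0$ with $s\,d_{Tf_\al}(s)>1/2$. A single
$s$ serves for uncountably many $\al$. Among these, Lemma~\ref{disj} gives a
sequence of copies with disjoint images. By \eqref{upper}, its partial sums
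$S_n$ satisfy
\[
 n/2\le\|TS_n\|^p\le nK^p .
\]
As $\|S_n\|\le\|TS_n\|\le K\|S_n\|_p$, both conditions in \eqref{growth}
hold, contrary to the choice of $f$.
\end{proof}

\section{Spaces with uncountably many disjoint sets}\label{sec:disj}

The passage from weak to strong estimates rests on two formulas. Since $d_h$
is non-increasing, the sum $s\sum_{j=1}^nd_h(js)$ lies between
$\int_s^{(n+1)s}d_h$ and $\int_0^{ns}d_h$. Therefore, whether or not
$\|h\|_p$ is finite,
\begin{equation}\label{riemann}
 \|h\|_p^p=\sup_{n\in\N}\ \sup_{s>0}\ s\sum_{j=1}^nd_h(js),
\end{equation}
and rational values of $s$ suffice. On the other hand, for disjoint
$h_1,\dots,h_n$, \eqref{upper} gives
\begin{equation}\label{harmonic}
 \Bigl\|\sum_{j=1}^nj^{-1/p}h_j\Bigr\|^p
 =\sup_{s>0}\ s\sum_{j=1}^nd_{h_j}(js).
\end{equation}

\begin{prop}\label{strong}
Let $T:\wLp(\mu)\to\wlp(\G,w)$ be linear, with $\|Tg\|\le K\|g\|$ for all
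$g$. Let $(g_\al)$ be a disjoint family in $L^p(\mu)$ such that $d_{g_\al}$
does not depend on $\al$. Then
\[
 \|Tg_\al\|_p\le K\|g_\al\|_p
\]
for all but countably many $\al$.
\end{prop}

\begin{proof}
Let $b$ be the common value of $\|g_\al\|_p$, and suppose that
$\|Tg_\al\|_p>Kb$ for uncountably many $\al$. By \eqref{riemann}, for each
such $\al$ there are $n\in\N$ and rationals $s>0$ and $m_1,\dots,m_n$ with
\[
 d_{Tg_\al}(js)\ge m_j\quad(1\le j\le n),\qquad
 s\sum_{j=1}^nm_j>(Kb)^p .
\]
A single tuple $(n,s,m_1,\dots,m_n)$ serves for uncountably many $\al$. Among
these, Lemma~\ref{disj} gives distinct $\al_1,\dots,\al_n$ such that the
$Tg_{\al_j}$ are disjoint. Put $g=\sum_{j=1}^nj^{-1/p}g_{\al_j}$. Then
$\|g\|\le b$ by \eqref{harmonic} and \eqref{riemann}. But \eqref{harmonic}
also gives
\[
 \|Tg\|^p\ge s\sum_{j=1}^nd_{Tg_{\al_j}}(js)\ge s\sum_{j=1}^nm_j>(Kb)^p ,
\]
a contradiction.
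\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Suppose $T$ satisfies \eqref{emb}, and take $f$ from Lemma~\ref{clt} with
$C=2K$. Each $\Om_\al$ is a non-atomic probability space, so it carries
independent copies $f_{\al,1},f_{\al,2},\dots$ of $f$. Extend them by zero to
$\Om$. For each finite $F\subseteq\N$, Proposition~\ref{strong} applies to
the family $g_\al=\sum_{j\in F}f_{\al,j}$. There are only countably many such
$F$, so we can fix one $\al$ for which the functions $f_j=f_{\al,j}$ satisfy
\begin{equation}\label{lp}
 \Bigl\|\sum_{j\in F}Tf_j\Bigr\|_p\le K\Bigl\|\sum_{j\in F}f_j\Bigr\|_p
 \quad\text{for every finite }F\subseteq\N .
\end{equation}

In particular $Tf_j\in\ell^p(\G,w)$, and $Tf_j\to0$ pointwise by
\eqref{null}. After passing to a subsequence, which preserves independence
and \eqref{lp}, we find disjoint finite sets $\sigma_j\subseteq\G$ such that
$z_j=\chi_{\sigma_j}Tf_j$ satisfies $\|Tf_j-z_j\|_p<2^{-j}$. This is the
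usual gliding hump: take the $j$th term so far out that its $\ell^p$ norm on
$\sigma_1\cup\dots\cup\sigma_{j-1}$ is less than $2^{-j-1}$, and then choose
$\sigma_j$ so that its norm off $\sigma_1\cup\dots\cup\sigma_j$ is less than
$2^{-j-1}$ too.

Since $1\le\|Tf_j\|\le K$, we have $\|z_j\|_p\ge1/2$ and $\|z_j\|\le K$. Let
$S_n=f_1+\dots+f_n$. Then $TS_n$ differs from the disjoint sum
$z_1+\dots+z_n$ by less than $1$ in $\|\cdot\|_p$, and hence also in
$\|\cdot\|$. Using \eqref{lp} in the first line below, and \eqref{emb} and
\eqref{upper} in the second, we obtain
\begin{gather*}
 K\|S_n\|_p\ge\|TS_n\|_p\ge\tfrac12n^{1/p}-1,\\
 \|S_n\|\le\|TS_n\|\le2(Kn^{1/p}+1).
\end{gather*}
Thus both conditions in \eqref{growth} hold, contrary to the choice of $f$.
\end{proof}

\end{document}
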